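\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}

\newcommand{\col}{\mathrm{Col}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rest}{\restriction}
\newcommand{\p}{\mathcal{P}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ot}{ot}

\title{Dense Ideals from Towers of Collapses}
\author{Claude}
\date{Autonomous unpublished manuscript}

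\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Eskew and Hayut: if a huge cardinal is consistent, then so is the statement that the successor of each regular cardinal $\mu$ carries a normal ideal whose quotient is the Boolean completion of $\col(\mu,\mu^+)$. After a preparation by Cohen forcing, the model is obtained by iterating directed closed collapses. One construction serves for all regular $\mu$, including $\omega$.
\end{abstract}

\section{Introduction}

A successor cardinal $\kappa=\mu^+$ can become the critical point of an elementary embedding only after it is collapsed. The best one can hope for is that the collapse $\col(\mu,\kappa)$ already produces such an embedding, as happens when $\p(\kappa)/I$ is equivalent to $\col(\mu,\kappa)$ for a normal ideal $I$. Following Kunen's construction of a saturated ideal \cite{Kunen}, Woodin obtained such an ideal on $\omega_1$ from an almost-huge cardinal, and Eskew \cite{Eskew2016} obtained dense ideals on other successors of regular cardinals. The case of adjacent cardinals remained open until Eskew and Hayut \cite{EH} proved the following.

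\begin{theorem*}[Main Theorem]
If $\mathrm{ZFC}$ is consistent with a huge cardinal, then it is consistent with the statement that for each infinite regular cardinal $\mu$, some normal ideal $I$ on $\mu^+$ satisfies
\[\p(\mu^+)/I\cong\calB(\col(\mu,\mu^+)).\]
\end{theorem*}

The purpose of this paper is to give a simpler proof. We obtain the full form of the result of \cite{EH}, in which stationarily many measurable cardinals survive, as Theorem~\ref{thm:main}.

The idea is as follows. Let $j:V\to M$ be an almost-huge embedding which sends its critical point $\kappa$ to $\lambda$. Suppose that $\bbB$ turns $\kappa$ into $\mu^+$, and that $\dot\bbQ$ then turns $\lambda$ into $\kappa^+$. The ideal is easy to find if
\[ j(\bbB)\cong\calB\big((\bbB*\dot\bbQ)\times\col(\mu,\kappa)\big). \]
We show that this isomorphism can be made to hold in $V$, provided that \emph{$j$ is chosen after $\dot\bbQ$}. Both sides are unions of towers of small collapsing algebras. By the uniqueness of the Levy collapse, two such towers can differ essentially only at their limit levels. We read the tower for $\bbB$ off a Cohen generic function $f$ on $\kappa$. Since $M$ has only $\lambda$ many relevant dense sets, we may build $j(f)$ ourselves and dictate its values on a club. This is enough to copy the limit levels of the right side into the left side.

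The proof in \cite{EH} uses the Dual Shioya collapse, followed by a uniformization forcing. It requires a theory of inverse systems of partial projections, coding conditions, three strategic closure arguments, and a separate construction at $\omega_1$. Eskew \cite{Eskew2025} removed the uniformization for a single ideal on $\omega_2$, and noted that it was not known how to do so for $\omega_1$ and $\omega_2$ together. None of these devices appears below. In their place we have one condition on chains of Boolean algebras, Definition~\ref{def:smooth}, and a standard Easton preparation. The recent work of Mohammadpour and Sargsyan \cite{MS} uses determinacy and concerns different ideals, with quotients $\calB(\col(\omega,\kappa))$.

Several ingredients are borrowed.
\begin{itemize}
\item Building a Cohen generic over $M$ by hand, in order to keep the quotient small, comes from the arguments of Woodin and Eskew \cite{Eskew2016}. Gluing small collapses together generically is an idea of Shioya; see the accounts in \cite{Eskew2025,EH}.
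\item The insight that limits of small cofinality must be controlled is due to Eskew and Hayut. We also follow \cite{EH} in the shape of the final iteration. Lifting by a sequence of partial master conditions is due to Magidor; see \cite[Section 7.11]{Foreman}.
\item Definition~\ref{def:smooth} adapts to chains the complete forcings of Shelah \cite[Chapter V]{Shelah} and Jensen. For a single algebra, the directed closed poset of Lemma~\ref{lem:closed} is essentially the one used by Cox and L\"ucke \cite[Section 3]{CL}.
\item Definition~\ref{def:steer} is modeled on Laver functions \cite{Laver} and their generic versions \cite{Hamkins}, for which one prescribes the single value $j(f)(\kappa)$.
\end{itemize}

The paper is organized as follows. Section~\ref{sec:prelim} collects the classical facts that we need. In Section~\ref{sec:towers} we introduce towers and show how to extend and compare them. In Section~\ref{sec:steering} we carry out the preparation, define the collapse $\bbB$, and prove that $j(\bbB)$ can be prescribed. Section~\ref{sec:one} produces one dense ideal from two consecutive collapses, and Section~\ref{sec:all} iterates the construction. We end with a question in Section~\ref{sec:questions}. No result of \cite{EH} is used.

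\section{Preliminaries}\label{sec:prelim}

The letter $\mu$ always denotes an infinite regular cardinal. The terms $\mu$-closed, $\mu$-directed closed and $\mu$-distributive refer to families of size less than $\mu$. Posets need not be separative. We write $\calB(\bbP)$ for the Boolean completion of $\bbP$, and call two posets \emph{equivalent} when their completions are isomorphic.

\subsection{Forcing}

The facts in the next three paragraphs can be found in \cite{Cummings} and \cite{Jech}.

Let $\bbA$ be a complete subalgebra of a complete Boolean algebra $\bbB$. The \emph{projection} $\pi(b)$ of $b\in\bbB$ is the least element of $\bbA$ above $b$. Every nonzero $a\leq\pi(b)$ in $\bbA$ is compatible with $b$. If $G\subseteq\bbA$ is generic, then the quotient $\bbB/G$ is a complete Boolean algebra in $V[G]$, and $b/G\neq0$ iff $\pi(b)\in G$. The map $b\mapsto b/G$ preserves meets of sets in $V$ and commutes with projections to intermediate complete subalgebras. We regard a two-step iteration of complete Boolean algebras as a complete Boolean algebra, so that $\bbB\cong\bbA*(\bbB/\dot G)$ by an isomorphism fixing $\bbA$.

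Consider an iteration in which each limit is direct or inverse. If its length $\lambda$ is inaccessible, its proper initial segments have size ${<}\lambda$, and direct limits are taken at $\lambda$ and on a stationary subset of $\lambda$, then it is $\lambda$-c.c. If an initial segment is $\mu$-c.c., the later iterands are forced to be $\mu$-closed, and all later limits of cofinality ${<}\mu$ are inverse, then the tail is forced to be $\mu$-closed.

An elementary embedding $j:V\to M$ lifts to $j:V[G]\to M[G']$ whenever $G\subseteq\bbP$ is $V$-generic, $G'\subseteq j(\bbP)$ is $M$-generic, and $j[G]\subseteq G'$. An inner model of $\mathrm{ZFC}$ is closed under ${<}\lambda$-sequences as soon as it contains all such sequences of ordinals. If $\lambda$ is regular, $M^{<\lambda}\subseteq M$, and $G$ is $V$-generic for a poset in $M$ which is $\lambda$-c.c.\ in $V$, then $M[G]$ is closed under ${<}\lambda$-sequences in $V[G]$.

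We also need McAloon's characterization of the Levy collapse (see \cite[Section 14]{Cummings}). Our hypothesis bounds the density rather than the size, so we recall the usual argument.

\begin{lemma}[McAloon]\label{lem:mcaloon}
Let $\nu>\mu$ be regular. Suppose that $\bbP$ is $\mu$-closed, $\bbP$ forces $|\nu|=\mu$, and $\calB(\bbP)$ has a dense subset $E$ of size at most $\nu$. Then $\bbP$ is equivalent to $\col(\mu,\nu)$.
\end{lemma}

\begin{proof}
Let $\dot h$ name a surjection from $\mu$ onto $\dot G\cap E$. Below any condition there is an antichain of size $\nu$, and no antichain is larger. We choose $p_s\in\bbP$ for $s\in\nu^{<\mu}$ of successor length, by recursion. Given $s\in\nu^\xi$, let $L_s$ be the set of lower bounds of $\{p_{s\rest(i+1)}:i<\xi\}$, which is nonempty by closure. Let $\la p_{s^\frown\zeta}:\zeta<\nu\ra$ enumerate without repetition a maximal antichain of $L_s$ whose members decide $\dot h(\xi)$.

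By closure, $\{p_s:s\in\nu^{\xi+1}\}$ is a maximal antichain of $\bbP$ for each $\xi<\mu$. If $b\in E$, then some condition forces $\dot h(\xi)=b$ for some $\xi$. Hence some $p_s$ forces this, and then $p_s\leq b$. So $s\mapsto p_s$ embeds a dense subset of $\col(\mu,\nu)$ densely into $\calB(\bbP)$.
\end{proof}

\subsection{Almost-huge embeddings}

A \emph{$(\kappa,\lambda)$-embedding} is an elementary $j:V\to M$ with critical point $\kappa$, where $M$ is transitive, $j(\kappa)=\lambda$, and $M^{<\lambda}\subseteq M$. In this case $\lambda$ is inaccessible and $V_\lambda\subseteq M$. We call $j$ \emph{tight} if $j(\lambda)<\lambda^+$ and each element of $M$ belongs to $j(y)$ for some $y$ of size ${<}\lambda$. This implies that $j[\lambda]$ is cofinal in $j(\lambda)$.

\begin{fact}[{\cite[Theorem 24.11]{Kanamori} and its proof}]\label{fact:tight}
Let $k$ be a $(\kappa,\lambda)$-embedding, and put $U_\gamma=\{Y\subseteq\p_\kappa(\gamma):k[\gamma]\in k(Y)\}$ for $\kappa\leq\gamma<\lambda$. The direct limit of the ultrapowers by these measures gives a $(\kappa,\lambda)$-embedding $j$ which agrees with $k$ on $V_{\kappa+1}$. Whether a sequence $\vec U$ gives a $(\kappa,\lambda)$-embedding in this way is a first-order property of $(V_\lambda,\in,\vec U)$.
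\end{fact}

This $j$ is tight. Indeed, each element of its target model has the form $j(h)(j[\gamma])$ with $\gamma<\lambda$ and $h$ a function on $\p_\kappa(\gamma)$, and only $\lambda$ many such functions take their values in $\lambda$.

\begin{lemma}[Folklore]\label{lem:reflection}
If $\theta$ is huge, then there are an unbounded $X\subseteq\theta$ and a stationary $S\subseteq\theta$ such that:
\begin{enumerate}
\item For all $\kappa<\lambda$ in $X$, there is a $(\kappa,\lambda)$-embedding.
\item For all $\delta\in S$, there is a $(\delta,\theta)$-embedding $j$ with $j(X\cap\delta)=X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k:V\to M$ witness hugeness, and let $U$ be the derived normal measure on $\theta$. The sequence $\vec U$ derived from $k$ belongs to $M$, and there it gives a $(\theta,k(\theta))$-embedding. This embedding sends each $A\subseteq\theta$ to $k(A)$, since for both embeddings an ordinal $\gamma\in[\theta,k(\theta))$ is in the image of $A$ iff $\{x:\ot(x)\in A\}\in U_\gamma$. Therefore $U$ contains the set $S_A$ of all $\delta$ for which some $(\delta,\theta)$-embedding sends $A\cap\delta$ to $A$.

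If $\kappa\in S_\emptyset$, then $M$ also has a $(\kappa,\theta)$-embedding. So $U$ contains the set of $\lambda$ for which there is a $(\kappa,\lambda)$-embedding. Let $X$ be the diagonal intersection of these sets, intersected with $S_\emptyset$, and let $S=S_X$.
\end{proof}

\section{Towers}\label{sec:towers}

We need a class of iterations which allows great freedom at limit stages but still admits master conditions. We describe it in terms of Boolean algebras alone, so that it is invariant under isomorphism and no dense subsets have to be tracked.

\subsection{Smooth chains}

A \emph{chain} is a sequence $\vec\bbB=\la\bbB_\alpha:\alpha<\eta\ra$ of complete Boolean algebras, beginning with $\bbB_0=\{0,1\}$, each of which is a complete subalgebra of the later ones. We write $\pi_\alpha$ for the projection to $\bbB_\alpha$, and $\bbB_{<\gamma}$ for $\bigcup_{\alpha<\gamma}\bbB_\alpha$. The last algebra, if there is one, is the \emph{top}.

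Fix $\mu$, and call a set \emph{small} if it has size ${<}\mu$. Fix a regular $\chi$ which is large, in the sense that $V_{\rho+\omega}\in H_\chi$ for the rank $\rho$ of $\la\vec\bbB,\mu\ra$. A \emph{model} is a small $N\prec H_\chi$ with $\vec\bbB,\mu\in N$. We do not require that $N\cap\mu$ be an ordinal. Note that each element of $N\cap\bbB_{<\gamma}$ lies in $\bbB_\alpha$ for some $\alpha\in N\cap\gamma$.

For $\alpha\in N\cap\eta$, an \emph{$N$-generic filter on $\bbB_\alpha$} is an ultrafilter of $N\cap\bbB_\alpha$ which meets every dense subset of $\bbB_\alpha$ belonging to $N$. Its restriction to any lower level indexed in $N$ is again $N$-generic. A \emph{trace} is a pair $(N,g)$, where $N$ is a model and $g$ is the union of a nonempty $\subseteq$-increasing family of $N$-generic filters on levels of $\vec\bbB$. Thus for each $\alpha\in N\cap\eta$, either $g\cap\bbB_\alpha$ is $N$-generic or $g\subseteq\bbB_\alpha$. One trace \emph{extends} another if it includes it in both coordinates. The coordinatewise union of a small directed set of traces is a trace.

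\begin{definition}\label{def:smooth}
A chain with top $\bbB_\delta$ is \emph{$\mu$-smooth} if $\bbB_\delta$ is $\mu$-distributive and, for every trace $(N,g)$ and all $0<\gamma\leq\delta$,
\begin{equation}\label{star}
\pi_{\sup(N\cap\gamma)}\Big(\bigwedge g\Big)=\bigwedge(g\cap\bbB_{<\gamma}).\tag{$*$}
\end{equation}
A chain of limit length is $\mu$-smooth if all of its initial segments with a top are.
\end{definition}

The inequality $\leq$ in \eqref{star} always holds, and equality is trivial if $g\subseteq\bbB_{<\gamma}$. For $\gamma=1$, the equation says that $\bigwedge g\neq0$. For $\gamma=\alpha+1$ with $\alpha\in N$, it says that $\pi_\alpha(\bigwedge g)=\bigwedge(g\cap\bbB_\alpha)$. When $\mu=\omega$ there are no models, so every chain is $\omega$-smooth.

\begin{remark}\label{rem:parameters}
The definition does not depend on $\chi$, and in verifying it we may assume that $N$ contains any given parameter.
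\end{remark}

The reason is the same as for properness. That \eqref{star} holds for all traces with first coordinate $N$ is a property of $N\cap Y$, where $Y=(\delta+1)\cup\bbB_\delta\cup\p(\bbB_\delta)$. Suppose that it holds, for one large $\chi$, whenever $N$ contains a certain parameter. Restricting Skolem functions to $Y$ gives a countable family of operations such that every small subset of $Y$ closed under them has the property. By elementarity, any model $N$, for any large $\chi$, has such a family as an element. Then $N\cap Y$ is closed under that family.

It follows that smoothness passes to isomorphic copies and initial segments, and that a $\kappa$-smooth chain is $\mu$-smooth when $\mu<\kappa$. For inaccessible $\lambda>\mu$, the $\mu$-smoothness of a chain in $V_\lambda$ depends only on $V_\lambda$. The basic example is the following.

\begin{lemma}\label{lem:example}
Let $\la\bbP_\alpha:\alpha\leq\delta\ra$ be an iteration in which each limit is direct or inverse, and those of cofinality ${<}\mu$ are inverse. Suppose each iterand is forced to be trivial or of the form $(x^{<\rho},\supseteq)$ with $\rho\geq\mu$ regular. Then $\la\calB(\bbP_\alpha):\alpha\leq\delta\ra$ is $\mu$-smooth.
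\end{lemma}

\begin{proof}
The iteration is $\mu$-closed. If $(N,g)$ is a trace and $N$ contains the iteration, then $g$ is generated by a directed set $d\subseteq N$ of conditions. Let $p$ name their union at each coordinate, and let $\sigma=\sup(N\cap\gamma)$. Since $p\leq\bigwedge g$, the left side of \eqref{star} is at least $p\rest\sigma$. A generic filter containing the right side contains $q\rest\alpha$ for all $q\in d$ and $\alpha\in N\cap\gamma$, and hence it contains $p\rest\sigma$. So the right side is at most $p\rest\sigma$.
\end{proof}

\begin{lemma}\label{lem:traces}
Suppose $\mu>\omega$, $\vec\bbB$ is $\mu$-smooth, $0\neq b\in\bbB_\alpha$, and $y\subseteq H_\chi$ is small. Then there is a trace $(N,g)$ such that $y\cup\{\alpha\}\subseteq N$, $g$ is $N$-generic on $\bbB_\alpha$, and $b\in g$.
\end{lemma}

\begin{proof}
Let $G\subseteq\bbB_\alpha$ be generic with $b\in G$. By distributivity, every small subset of $V$ in $V[G]$ belongs to $V$. So in $V[G]$ we can choose models $N_0\subseteq N_1\subseteq\cdots$ from $V$ such that $y\cup\{\alpha,b\}\subseteq N_0$ and $N_{n+1}$ meets $G\cap D$ for each dense $D\subseteq\bbB_\alpha$ in $N_n$. Let $N=\bigcup_nN_n$. The pair $(N,G\cap N)$ belongs to $V$ and is as required.
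\end{proof}

Note that this $g$ contains every element of $y\cap\bbB_\alpha$ above $b$. This is how we will extend given traces.

\begin{lemma}\label{lem:closed}
Suppose $\vec\bbB$ is $\mu$-smooth with top $\bbB_\delta$, $\alpha\leq\delta$, and $G\subseteq\bbB_\alpha$ is generic. Then in $V[G]$, the algebra $\bbB_\delta/G$ is equivalent to a $\mu$-directed closed poset. In particular, so is $\bbB_\delta$ in $V$.
\end{lemma}

\begin{proof}
For $\mu=\omega$, use the nonzero elements of the algebra. Otherwise let $\bbP$ consist of the traces $(N,g)\in V$ such that $\alpha\in N$, $g$ is $N$-generic on $\bbB_\delta$, and $g\cap\bbB_\alpha\subseteq G$. Small subsets of $\bbP$ belong to $V$, so $\bbP$ is $\mu$-directed closed. Put $e(N,g)=(\bigwedge g)/G$. This is nonzero because $\pi_\alpha(\bigwedge g)=\bigwedge(g\cap\bbB_\alpha)\in G$.

The map $e$ preserves order. To see that it is a dense embedding, it suffices to show that whenever $0\neq b/G\leq e(N_k,g_k)$ for $k<n$, where $0\leq n<\omega$, these conditions have a common extension $p$ with $e(p)\leq b/G$. We may assume that $b\leq\bigwedge g_k$ for each $k$. Consider the traces $(N,g)$ which extend every $(N_k,g_k)$, where $\alpha\in N$, $g$ is $N$-generic on $\bbB_\delta$, and $b\in g$. By Lemma~\ref{lem:traces}, their meets $\bigwedge g$ are dense below $b$. Since $\pi_\alpha(b)\in G$, one of them has $\pi_\alpha(\bigwedge g)\in G$. This trace is the required $p$.
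\end{proof}

\subsection{Extending chains}

The next lemma supplies a top for any smooth chain. It plays the role of the limit with supports of size ${<}\mu$.

\begin{lemma}\label{lem:limit}
Every $\mu$-smooth chain $\vec\bbB$ of limit length $\eta$ extends to a $\mu$-smooth chain with a top $\bbB_\eta$ in which the nonzero meets of small subsets of $\bbB_{<\eta}$ are dense. In particular, if $\cf(\eta)\geq\mu$, then $\bbB_{<\eta}$ is dense in $\bbB_\eta$.
\end{lemma}

\begin{proof}
For $\mu=\omega$, take the completion of $\bbB_{<\eta}$. Assume $\mu>\omega$, and let $\bbP$ be the $\mu$-directed closed poset of all traces of $\vec\bbB$.

\begin{claim}\label{claim:amalgam}
Suppose $(N,g)\in\bbP$, $0<\gamma\leq\eta$, and $\sigma=\sup(N\cap\gamma)<\eta$. Let $b\in\bbB_\sigma$ satisfy $0\neq b\leq\bigwedge(g\cap\bbB_{<\gamma})$, and let $y\subseteq H_\chi$ be small. Then $(N,g)$ has an extension whose first coordinate includes $y$ and whose second coordinate contains $b$.
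\end{claim}

\begin{proof}
By Lemma~\ref{lem:traces}, start with a trace $(N_*,g_*)$ such that $N\cup y\subseteq N_*$ and $b\in g_*\subseteq\bbB_\sigma$, with $g_*$ including $g\cap\bbB_{<\gamma}$. We extend it by recursion along those $\alpha\in N\cap[\gamma,\eta)$ for which $g\cap\bbB_\alpha$ is $N$-generic. At stage $\alpha$ we arrange that the second coordinate includes $g\cap\bbB_\alpha$ and is included in $\bbB_\alpha$.

Let $(N',g')$ be the union of the traces chosen before stage $\alpha$, and let $\tau=\sup(N\cap\alpha)$. Then $g\cap\bbB_{<\alpha}\subseteq g'\subseteq\bbB_\tau$. Both $(N',g')$ and $(N,g\cap\bbB_\alpha)$ are traces of the smooth chain $\vec\bbB\rest(\alpha+1)$, so
\[0\neq\bigwedge g'\leq\bigwedge(g\cap\bbB_{<\alpha})=\pi_\tau\Big(\bigwedge(g\cap\bbB_\alpha)\Big).\]
As $\bigwedge g'\in\bbB_\tau$, the element $\bigwedge g'\wedge\bigwedge(g\cap\bbB_\alpha)$ of $\bbB_\alpha$ is nonzero. Apply Lemma~\ref{lem:traces} to this element and the set $N'$ to obtain the next trace. The union of all the chosen traces is as required.
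\end{proof}

Let $\dot G$ name the union of the second coordinates of the generic filter for $\bbP$. By the claim with $\gamma=1$ and $b=1$, any small subset of $H_\chi$ can be added to the first coordinate of a condition. Suppose $(N,g)\in\bbP$, $\alpha\in N\cap\eta$, and $g\cap\bbB_\alpha$ is not yet $N$-generic. Then $g\subseteq\bbB_\alpha$ and $\bigwedge g\neq0$, so Lemma~\ref{lem:traces} gives an extension which is generic on $\bbB_\alpha$. Hence each $\dot G\cap\bbB_\alpha$ is forced to be a $V$-generic ultrafilter. Also, every nonzero $b\in\bbB_{<\eta}$ occurs in some trace. Therefore $b\mapsto\|b\in\dot G\|$ embeds each $\bbB_\alpha$ completely into $\bbB_\eta=\calB(\bbP)$, and we identify $b$ with its image.

A condition $(N,g)$ forces $g\subseteq\dot G$. Conversely, by the claim and the closure of $\bbP$, any condition forcing $g\subseteq\dot G$ has an extension which extends $(N,g)$. So the value of $(N,g)$ in $\bbB_\eta$ is $\bigwedge g$. This proves the assertion about density, and $\bbB_\eta$ is $\mu$-distributive because $\bbP$ is $\mu$-closed.

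Moreover, \eqref{star} holds in $\bbB_\eta$ for every $(N,g)\in\bbP$ and $0<\gamma\leq\eta$. This is trivial if $\sup(N\cap\gamma)=\eta$. Otherwise, the claim says that every nonzero element of $\bbB_{\sup(N\cap\gamma)}$ below the right side is compatible with $\bigwedge g$.

It remains to check \eqref{star} for a trace $(N,h)$ of the extended chain. We may assume that $N\prec H_{\chi'}$ for a larger $\chi'$, and that $N$ contains $\chi$, $\bbP$, and the map from $\bbP$ to $\bbB_\eta$. There is $(N^*,g^*)\in\bbP$ such that $N\cap\eta\subseteq N^*$, $\bigwedge g^*=\bigwedge h$, and
\[\bigwedge(h\cap\bbB_\alpha)\leq\bigwedge(g^*\cap\bbB_\alpha)\quad\text{for all }\alpha\in N\cap\eta.\]
Indeed, if $h$ is not $N$-generic on $\bbB_\eta$, take $(N\cap H_\chi,h)$. If it is, take the union of the small directed set of all $(N_0,g_0)\in\bbP\cap N$ with $\bigwedge g_0\in h$. The first two requirements then follow from the genericity of $h$. The third holds because $\bigwedge(g_0\cap\bbB_\alpha)\in h\cap\bbB_\alpha$ for each such $g_0$.

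Given $0<\gamma\leq\eta$, let $\gamma'=\sup\{\alpha+1:\alpha\in N\cap\gamma\}$. Then $N\cap\gamma$ and $N^*\cap\gamma'$ have the same supremum $\sigma$, and
\[\pi_\sigma\Big(\bigwedge h\Big)=\pi_\sigma\Big(\bigwedge g^*\Big)=\bigwedge(g^*\cap\bbB_{<\gamma'})\geq\bigwedge(h\cap\bbB_{<\gamma}).\qedhere\]
\end{proof}

The first two parts of the next lemma will be used to form $(\bbB*\dot\bbQ)\times\col(\mu,\kappa)$. The third allows us to copy a limit level from one chain to another.

\begin{lemma}\label{lem:operations}
\leavevmode
\begin{enumerate}
\item\label{op:iterate} Suppose $\la\bbB_\alpha:\alpha\leq\xi\ra$ is $\mu$-smooth and $\bbB_\xi$ forces that $\la\dot\bbQ_\alpha:\alpha<\eta\ra$ is $\mu$-smooth. Then setting $\bbB_{\xi+\alpha}=\bbB_\xi*\dot\bbQ_\alpha$ gives a $\mu$-smooth chain of length $\xi+\eta$.
\item\label{op:product} Suppose $\vec\bbB$ is $\mu$-smooth, $\bbC=\col(\mu,\nu)$, and $\xi$ is a successor ordinal or has cofinality ${\geq}\mu$. Then replacing $\bbB_\alpha$ by $\calB(\bbB_\alpha\times\bbC)$ for all $\alpha\geq\xi$ gives a $\mu$-smooth chain.
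\item\label{op:club} Suppose $\vec\bbB$ and $\vec\bbR$ are chains of length $\delta+1$, where $\delta$ is a limit ordinal. Suppose $C\subseteq\delta$ is closed and unbounded, and $\bbB_\alpha=\bbR_\alpha$ for all $\alpha\in C\cup\{\delta\}$. If $\vec\bbB\rest\delta$ and $\vec\bbR$ are $\mu$-smooth, then so is $\vec\bbB$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the resulting chain has a top. Distributivity is clear in each case. Let $(N,g)$ be a trace of the resulting chain, where $N$ contains all the objects mentioned.

(\ref{op:iterate}) If $g\subseteq\bbB_\xi$, then \eqref{star} is given for $\gamma\leq\xi$ and trivial for $\gamma>\xi$. Otherwise $g\cap\bbB_\xi$ is $N$-generic, and its meet $b$ is nonzero. Let $G\subseteq\bbB_\xi$ be any generic filter containing $b$. Then $N[G]$ is a model in $V[G]$ with the same ordinals as $N$, and $(N[G],g/G)$ is a trace of $\vec\bbQ$, where $g/G=\{a/G:a\in g\}$. For $\alpha\in N\cap\eta$ we have $(g/G)\cap\bbQ_\alpha=(g\cap\bbB_{\xi+\alpha})/G$, because $\pi_{\xi+\alpha}$ maps $g$ into itself.

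Thus for $\gamma>0$, the quotient map takes the two sides of \eqref{star} at $\xi+\gamma$ to the two sides of \eqref{star} at $\gamma$ for $(N[G],g/G)$, which are equal. The two original sides lie below $b$ and $G$ was arbitrary, so they are equal too. In particular $\pi_\xi(\bigwedge g)=b$. The instances $\gamma\leq\xi$ now follow by applying \eqref{star} to $(N,g\cap\bbB_\xi)$.

(\ref{op:product}) By the hypothesis on $\xi$, we have $\sup(N\cap\gamma)<\xi$ iff $\gamma\leq\xi$. If $g\subseteq\bbB_{<\xi}$, then \eqref{star} is given for $\gamma\leq\xi$ and trivial for $\gamma>\xi$. Otherwise $g$ is generated by $g_0\times g_1$, where $(N,g_0)$ is a trace of $\vec\bbB$ and $g_1$ is a filter on $N\cap\bbC$. Then $c=\bigcup g_1\in\bbC$ and $\bigwedge g=(\bigwedge g_0,c)$. For $\gamma\leq\xi$, each side of \eqref{star} is the same for $g$ as for $g_0$. For $\gamma>\xi$, each side is obtained by pairing the corresponding side for $g_0$ with $c$.

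(\ref{op:club}) If $g\subseteq\bbB_\alpha$ for some $\alpha\in N\cap\delta$, use the smoothness of $\vec\bbB\rest(\alpha+1)$. Otherwise $(N,g)$ is also a trace of $\vec\bbR$, since $N\cap C$ is cofinal in $N\cap\delta$. Fix $0<\gamma\leq\delta$. If $N\cap[\gamma,\delta)=\emptyset$, then $\sup(N\cap\gamma)\in C\cup\{\delta\}$, and \eqref{star} is the same equation for the two chains. If not, pick $\alpha\geq\gamma$ in $N\cap C$. The smoothness of $\vec\bbR$ gives $\pi_\alpha(\bigwedge g)=\bigwedge(g\cap\bbB_\alpha)$, and we finish by applying \eqref{star} to the trace $(N,g\cap\bbB_\alpha)$ of $\vec\bbB\rest(\alpha+1)$.
\end{proof}

\subsection{Collapsing towers}

Let $\beth_\alpha(\mu)$ be the beth sequence starting from $\beth_0(\mu)=\mu$, and put $\nu^\mu_\alpha=\beth_{\alpha+1}(\mu)^+$. These cardinals are regular, increase strictly with $\alpha$, and satisfy $\nu^{<\mu}=\nu$.

\begin{definition}
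A \emph{$\mu$-tower} is a $\mu$-smooth chain in which each $\bbB_\alpha$ has a dense subset of size at most $\nu^\mu_\alpha$, and $\bbB_\alpha$ forces $|\nu^\mu_\alpha|=\mu$ whenever $\alpha$ is a successor ordinal.
\end{definition}

\begin{lemma}\label{lem:towers}
\leavevmode
\begin{enumerate}
\item\label{tw:extend} Every $\mu$-tower of length $\eta$ extends to one of length $\eta+1$. If $\cf(\eta)\geq\mu$, we can take $\bbB_{<\eta}$ to be dense in $\bbB_\eta$.
\item\label{tw:iso} Let $\vec\bbB$ and $\vec\bbR$ be $\mu$-towers of length greater than a successor ordinal $\beta$, and let $\alpha<\beta$. Then every isomorphism $\bbB_\alpha\to\bbR_\alpha$ extends to an isomorphism $\bbB_\beta\to\bbR_\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{tw:extend}) If $\eta=\delta+1$, let $\bbB_\eta=\calB(\bbB_\delta\times\col(\mu,\nu^\mu_\eta))$. To see smoothness, repeat the top of the given tower and apply Lemma~\ref{lem:operations}(\ref{op:product}) with $\xi=\eta$. If $\eta$ is a limit, use Lemma~\ref{lem:limit}. Here $|\bbB_{<\eta}|\leq\beth_\eta(\mu)$, so the new top has a dense subset of size at most $\beth_{\eta+1}(\mu)$.

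(\ref{tw:iso}) Let $\nu=\nu^\mu_\beta$, and let $G\subseteq\bbB_\alpha$ be generic. In $V[G]$, both $\mu$ and $\nu$ are regular, and $\bbB_\beta/G$ has a dense subset of size at most $\nu$ and collapses $\nu$ to $\mu$. By Lemmas~\ref{lem:closed} and~\ref{lem:mcaloon}, it is isomorphic to $\calB(\col(\mu,\nu))$. So $\bbB_\beta\cong\calB(\bbB_\alpha\times\col(\mu,\nu))$ by an isomorphism fixing $\bbB_\alpha$. The same holds for $\vec\bbR$, and the conclusion follows.
\end{proof}

\section{Steering}\label{sec:steering}

We now arrange enough control over almost-huge embeddings to prescribe the image of a tower.

\begin{definition}\label{def:steer}
Let $\kappa<\lambda$ be inaccessible. A function $f:\kappa\to V_\kappa$ is \emph{$\lambda$-steerable} if for every $F:V_\lambda\times V_\lambda\to V_\lambda$, there are a $(\kappa,\lambda)$-embedding $j$ and a club $C\subseteq\lambda$ with least element $\kappa$ such that
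\[j(f)(\alpha)=F\big(j(f)\rest\alpha,\ C\cap\alpha\big)\quad\text{for all }\alpha\in C.\]
\end{definition}

By Fact~\ref{fact:tight}, this is a first-order property, and $j$ can always be taken to be tight.

\subsection{Lifting embeddings}

The following lemma will be used twice, once for the preparation and once for the collapse. Its point is that \eqref{star}, applied to a pointwise image under $j$, is exactly the coherence that Magidor's argument requires of the partial master conditions.

\begin{lemma}\label{lem:lift}
Let $V_0$ and $M$ be inner models of $\mathrm{ZFC}$, and let $j:V_0\to M$ be elementary with critical point $\kappa$. Assume that $\lambda=j(\kappa)$ is regular, $M^{<\lambda}\subseteq M$, and $\sup j[\lambda]=j(\lambda)<\lambda^+$. Suppose that in $V_0$, $\lambda$ is inaccessible and $\la\bbQ_\alpha:\alpha<\lambda\ra$ is a $\kappa$-smooth chain of algebras of size ${<}\lambda$ whose union $\bbQ$ is $\lambda$-c.c.

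If $H\subseteq\bbQ$ is generic over $V_0$, then there is $H'\subseteq j(\bbQ)$, generic over $M$, with $j[H]\subseteq H'$.
\end{lemma}

\begin{proof}
We may assume that each $\bbQ_\alpha$ has rank below $\lambda$. Add a top to the chain by Lemma~\ref{lem:limit}, and call the result $\vec\bbQ$. In $M$, the chain $j(\vec\bbQ)$ is $\lambda$-smooth. For $\beta<\lambda$, the set $j[H\cap\bbQ_\beta]$ belongs to $M$. Let $m_\beta\in j(\bbQ_\beta)$ be its meet.

Given $\beta$, choose $\chi<\lambda$ which in $V_0$ is regular and large for $\vec\bbQ\rest(\beta+1)$. Then $\big(j[H_\chi^{V_0}],\,j[H\cap\bbQ_\beta]\big)$ belongs to $M$, and there it is a trace of $j(\vec\bbQ\rest(\beta+1))$, with $\lambda$ in the role of $\mu$. Applying \eqref{star} at $\gamma=j(\delta)$ gives
\begin{equation}\label{master}
\pi_{\sup j[\delta]}(m_\beta)=\bigwedge_{\alpha<\delta}m_\alpha\qquad(0<\delta\leq\beta<\lambda).\tag{$**$}
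\end{equation}

By the chain condition and the hypothesis on $j(\lambda)$, we can list the maximal antichains of $j(\bbQ)$ in $M$ as $\la A_i:i<\lambda\ra$, and each is included in some $j(\bbQ_\alpha)$. We build increasing sequences of ordinals $\alpha_i<\lambda$ and of traces $(N_i,g_i)\in M$ of $j(\vec\bbQ)$. We require that $g_i$ is $N_i$-generic on $j(\bbQ_{\alpha_i})$, meets $A_i$, and contains $m_{\alpha_i}$.

At stage $i>0$, let $(N,g)$ be the union of the earlier traces. It belongs to $M$ by closure and is a trace there, so $q=\bigwedge g$ is nonzero. Let $\delta=\sup_{k<i}(\alpha_k+1)$. At stage $0$, use $N=\emptyset$, $q=1$ and $\delta=1$. In either case, $q$ belongs to level $\sup j[\delta]$ of $j(\vec\bbQ)$, and $q\leq m_\alpha$ for all $\alpha<\delta$. Choose $\alpha_i\geq\delta$ with $A_i\subseteq j(\bbQ_{\alpha_i})$. By \eqref{master}, $q\wedge m_{\alpha_i}\neq0$. Apply Lemma~\ref{lem:traces} in $M$ to this element and the set $N\cup\{A_i,m_{\alpha_i}\}$ to obtain $(N_i,g_i)$.

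The filter generated by $\bigcup_{i<\lambda}g_i$ is the required $H'$.
\end{proof}

\subsection{The preparation}

Fix a Mahlo cardinal $\theta$. Let $\la\bbE_\alpha:\alpha\leq\theta\ra$ be the Easton support iteration which, at each Mahlo $\alpha<\theta$, forces with $((V_\alpha)^{<\alpha},\supseteq)$ as computed at that stage, and is trivial elsewhere. Let $K\subseteq\bbE_\theta$ be generic, with restrictions $K_\alpha$, and let $W=V[K]$. For Mahlo $\alpha\leq\theta$, the forcing $\bbE_\alpha$ is $\alpha$-c.c., the tail is $\alpha$-closed, and $\alpha$ remains inaccessible in $W$. Let $f_\alpha:\alpha\to W_\alpha$ be the function added at stage $\alpha$.

\begin{lemma}\label{lem:prepare}
Suppose $\lambda\leq\theta$ is Mahlo and $j:V\to M$ is a tight $(\kappa,\lambda)$-embedding. Then $f_\kappa$ is $\lambda$-steerable in $W$. The witnessing embeddings can be taken to extend $j$ and to send $K_\kappa$ to $K_\lambda$.
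\end{lemma}

\begin{proof}
Work in $W$, and let $F$ be given. Since $j(\bbE_\kappa)=\bbE_\lambda$, we can lift to $j:V[K_\kappa]\to M[K_\lambda]$. The model $M[K_\lambda]$ is closed under ${<}\lambda$-sequences in $V[K_\lambda]$, and hence in $W$. So the image of the iterand at $\kappa$ is $(W_\lambda)^{<\lambda}$. As $j(\lambda)<\lambda^+$, we can list its dense subsets in $M[K_\lambda]$ as $\la D_i:i<\lambda\ra$.

We define an increasing sequence of conditions $s_i$, with lengths $\alpha_i$. Let $s_0=f_\kappa$, and take unions at limits. To obtain $s_{i+1}$, append the value $F(s_i,\{\alpha_k:k<i\})$ to $s_i$, and then extend into $D_i$. The union $f'$ is generic over $M[K_\lambda]$, so we can lift to $j:V[K_{\kappa+1}]\to M[K_\lambda][f']$. Now $j(f_\kappa)=f'$ obeys $F$ on the club $\{\alpha_i:i<\lambda\}$.

It remains to extend $j$ to $W$. In $V[K_{\kappa+1}]$, the rest of $\bbE_\lambda$ is a $\lambda$-c.c.\ Easton support iteration above $\kappa$, by the factor lemma \cite[Lemma 21.8]{Jech}. Its initial segments give a $\kappa$-smooth chain by Lemma~\ref{lem:example}. So Lemma~\ref{lem:lift} gives a lift $j:V[K_\lambda]\to M'$.

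The final part of $K$ is generic for a $\lambda$-closed forcing, and its pointwise image generates an $M'$-generic filter. Indeed, by tightness, any dense open $D\in M'$ belongs to $j(y)$ for some $y\in V[K_\lambda]$ of size ${<}\lambda$. Some $p$ in the generic filter belongs to all dense open sets in $y$, and then $j(p)\in D$. Thus $j$ lifts to $W$. Its target is an inner model of $W$ which includes $M[K_\lambda]$, and so is closed under ${<}\lambda$-sequences.
\end{proof}

If $G\subseteq\bbP$ is generic and $s$ is a sequence, let $s^G$ be the result of evaluating each entry of $s$ by $G$. Entries which are not $\bbP$-names are replaced by $\emptyset$.

\begin{lemma}\label{lem:small}
If $f:\kappa\to V_\kappa$ is $\lambda$-steerable, $\bbP\in V_\kappa$, and $G\subseteq\bbP$ is generic, then $f^G$ is $\lambda$-steerable in $V[G]$.
\end{lemma}

\begin{proof}
Let $\dot F$ be forced to be a binary operation on $V[\dot G]_\lambda$. In $V$, let $F_0(s,c)\in V_\lambda$ be a name for $\dot F(s^{\dot G},\check c)$. Take $j$ and $C$ for $f$ and $F_0$. Then $j$ lifts to a $(\kappa,\lambda)$-embedding of $V[G]$, and $j(f^G)=j(f)^G$ obeys $\dot F^G$ on $C$.
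\end{proof}

\subsection{The collapse}

Any sequence $s$ determines a $\mu$-tower $T_\mu(s)$, by recursion on its length. Begin with $T_\mu(\emptyset)=\la\{0,1\}\ra$, and take unions at limits. Let $T_\mu(s^\frown t)=t$ if $t$ is a $\mu$-tower with $T_\mu(s)$ as an initial segment, and let $T_\mu(s^\frown t)=T_\mu(s)$ otherwise.

\begin{definition}
$\bbB(\mu,f)$ is the union of the algebras in the tower $T_\mu(f)$.
\end{definition}

Suppose $\mu<\kappa$, $f:\kappa\to V_\kappa$, and $j:V\to M$ is a $(\kappa,\lambda)$-embedding. Since $V_\lambda\subseteq M$, we have $j(T_\mu(f))=T_\mu(j(f))$, where the right side is computed in $V$.

\begin{lemma}\label{lem:collapse}
Suppose $\mu<\kappa$ and $f:\kappa\to V_\kappa$ is $\lambda$-steerable. Then $T_\mu(f)$ has length $\kappa$, and appending $\bbB=\bbB(\mu,f)$ to it gives a $\mu$-tower. Moreover, $\bbB\subseteq V_\kappa$, $\bbB$ is $\kappa$-c.c., $\bbB$ is equivalent to a $\mu$-directed closed poset, and $\bbB$ forces $\kappa=\mu^+$.
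\end{lemma}

\begin{proof}
Clearly $\bbB\subseteq V_\kappa$, and the length $\eta$ of $T_\mu(f)$ is at most $\kappa$. Let $t\in V_\lambda$ be an extension by one level $\bbB_\eta$, as in Lemma~\ref{lem:towers}(\ref{tw:extend}). Using a constant function $F$, choose $j$ with $j(f)(\kappa)=t$. Then $j(T_\mu(f))$ extends $t$. So $j(\eta)>\eta$, which means that $\eta=\kappa$, and $\bbB$ is dense in $\bbB_\kappa$.

A maximal antichain $A$ of $\bbB$ is therefore maximal in $\bbB_\kappa$, and hence in $j(\bbB)$. Since $A\subseteq j(A)$, we get $j(A)=A$, and so $|A|<\kappa$. Thus $\bbB$ is $\kappa$-c.c. It follows that $\bbB$ is complete and equal to $\bbB_\kappa$, and Lemma~\ref{lem:closed} applies. Finally, $\bbB$ preserves $\mu$ and $\kappa$, while its successor levels collapse all the cardinals between them.
\end{proof}

The next lemma is the heart of the proof. It says that any continuation of the tower is realized, up to isomorphism of the unions, by some embedding.

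\begin{lemma}[Prescribing the image]\label{lem:prescribe}
Suppose $\mu<\kappa$, $f:\kappa\to V_\kappa$ is $\lambda$-steerable, and $\bbB=\bbB(\mu,f)$. Let $\vec\bbR$ be a $\mu$-tower of length $\lambda$, with levels in $V_\lambda$, which extends $T_\mu(f)$. Then there are a tight $(\kappa,\lambda)$-embedding $j$ with $\bbR_\kappa\subseteq j(\bbB)$, and an isomorphism $e:j(\bbB)\to\bbR_{<\lambda}$ which is the identity on $\bbR_\kappa$.
\end{lemma}

\begin{proof}
We specify by recursion the value $t_i$ that $f'=j(f)$ should take at the $i^{th}$ point $\alpha_i$ of the club. Choices are made using a fixed well-ordering of $V_\lambda$, so $t_i$ will depend only on $f'\rest\alpha_i$ and $\{\alpha_k:k<i\}$. The recursion thus defines a function $F$ as in Definition~\ref{def:steer}, whose value on other arguments is irrelevant.

Each $t_i\in V_\lambda$ will be a $\mu$-tower of some length $\delta_i+1$ which extends $T_\mu(f'\rest\alpha_i)$, so that $T_\mu(f'\rest(\alpha_i+1))=t_i$. Along with it we choose an isomorphism $e_i$ from the top of $t_i$ onto $\bbR_{\delta_i}$. The ordinals $\delta_i$ will be strictly increasing and continuous, and each $e_i$ will extend the earlier ones.
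\begin{itemize}
\item At stage $0$, we have $\alpha_0=\kappa$ and $f'\rest\kappa=f$. Let $t_0=\vec\bbR\rest(\kappa+1)$, and let $e_0$ be the identity.
\item At stage $i+1$, the tower $T_\mu(f'\rest\alpha_{i+1})\in V_\lambda$ is some extension of $t_i$. By Lemma~\ref{lem:towers}(\ref{tw:extend}), add two more levels to obtain $t_{i+1}$. Then $\delta_{i+1}$ is a successor ordinal, so Lemma~\ref{lem:towers}(\ref{tw:iso}) extends $e_i$ to $e_{i+1}$.
\item At a limit stage $i$, the tower $T_\mu(f'\rest\alpha_i)=\bigcup_{k<i}t_k$ has length $\delta_i=\sup_{k<i}\delta_k$. The map $\bigcup_{k<i}e_k$ carries it to a tower which agrees with $\vec\bbR$ on the club $\{\delta_k:k<i\}$. By Lemma~\ref{lem:operations}(\ref{op:club}), appending $\bbR_{\delta_i}$ to this copy gives a $\mu$-tower. Renaming elements, we obtain $t_i$ and $e_i$.
\end{itemize}
Take a tight $j$ and a club witnessing steerability for this $F$. Then $j(T_\mu(f))=\bigcup_{i<\lambda}t_i$, and $e=\bigcup_{i<\lambda}e_i$ is as required.
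\end{proof}

\section{One dense ideal}\label{sec:one}

In the following theorem, the second forcing comes from an arbitrary tower. In particular it may be the next collapse of the same kind as the first, which is what allows us to iterate.

\begin{theorem}\label{thm:step}
Suppose $\mu<\kappa$, $f:\kappa\to V_\kappa$ is $\lambda$-steerable, and $\bbB=\bbB(\mu,f)$. Suppose $\bbB$ forces that $\dot\bbQ$ is $\lambda$-c.c.\ and is the union of a $\kappa$-tower $\la\dot\bbQ_\alpha:\alpha<\lambda\ra$. Then $\bbB*\dot\bbQ$ forces that $\kappa=\mu^+$ and that $\p(\kappa)/I\cong\calB(\col(\mu,\kappa))$ for some normal ideal $I$ on $\kappa$.
\end{theorem}

\begin{proof}
Let $\bbC=\col(\mu,\kappa)$, which has size $\kappa$. By its chain condition and the distributivity of its levels, $\dot\bbQ$ is forced to be $\kappa$-distributive. So $\bbB*\dot\bbQ$ forces that $\kappa=\mu^+$ and that $\bbC$ is still $\col(\mu,\kappa)$.

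Extend $T_\mu(f)$ to a chain $\vec\bbR$ of length $\lambda$ by setting
\[\bbR_{\kappa+\alpha}=\calB\big((\bbB*\dot\bbQ_\alpha)\times\bbC\big).\]
Since $\kappa$-smooth chains are $\mu$-smooth, $\vec\bbR$ is $\mu$-smooth by Lemma~\ref{lem:collapse} and the first two parts of Lemma~\ref{lem:operations}, with $\xi=\kappa$. We have $\beth_\kappa(\mu)=\kappa$, and $\bbB$ changes neither the cardinals nor the continuum function from $\kappa$ on. Hence $\nu^\mu_{\kappa+\alpha}$ is equal to $\nu^\kappa_\alpha$ as computed after forcing with $\bbB$. As $\bbC$ collapses $\kappa$ to $\mu$, it follows that $\vec\bbR$ is a $\mu$-tower. Its union is equivalent to the $\lambda$-c.c.\ forcing $(\bbB*\dot\bbQ)\times\bbC$.

We choose the underlying sets of the new levels in $V_\lambda$. We do this so that for each nonempty $p\in\bbC$, the element of $\bbR_\kappa$ corresponding to $p$ is literally the pair $\la\kappa,p\ra$. Now let $j:V\to M$ and $e$ be given by Lemma~\ref{lem:prescribe}.

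Let $(G*H)\times c$ be generic for $(\bbB*\dot\bbQ)\times\bbC$. Pulling it back along $e$ gives a $V$-generic $G'\subseteq j(\bbB)$ with $V[G']=V[G][H][c]$. Since $e$ fixes $\bbR_\kappa$, we have $j[G]=G\subseteq G'$, and for nonempty $p\in\bbC$,
\[\la\kappa,p\ra\in G'\iff p\in c.\]
Lift to $j:V[G]\to M[G']$. Since $j(\bbB)$ is $\lambda$-c.c.\ in $V$, the cardinal $\lambda$ is regular in $V[G']$, and $M[G']$ is closed under ${<}\lambda$-sequences there. So Lemma~\ref{lem:lift}, applied in $V[G']$ with $V_0=V[G]$, gives a further lift
\[j:V[G][H]\to M[G'][H'].\]

Work in $V[G][H]$, and fix a $\bbC$-name for such a filter $H'$, and thereby for the lifted embedding. Define $h:\p(\kappa)\to\calB(\bbC)$ by
\[h(Y)=\|\kappa\in j(Y)\|.\]
This is a Boolean homomorphism which vanishes on bounded sets. It takes the diagonal union of any sequence $\la Y_\alpha:\alpha<\kappa\ra$ to $\bigvee_{\alpha<\kappa}h(Y_\alpha)$. Thus its kernel $I$ is a normal ideal, and its range is closed under joins of size $\kappa$.

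For nonempty $p\in\bbC$, let $Y_p=\{\alpha<\kappa:\la\alpha,p\ra\in G\}$. Since $j(p)=p$, it is forced that $\kappa\in j(Y_p)$ iff $\la\kappa,p\ra\in G'$ iff $p\in c$. So $h(Y_p)=p$. Every element of $\calB(\bbC)$ is a join of at most $\kappa$ such conditions. Hence $h$ is onto, and $\p(\kappa)/I\cong\calB(\bbC)$.
\end{proof}

\section{Dense ideals everywhere}\label{sec:all}

\begin{theorem}\label{thm:main}
Let $\theta$ be huge. In some forcing extension, $\theta$ is inaccessible, the measurable cardinals form a stationary subset of $\theta$, and for each infinite regular $\mu<\theta$, some normal ideal $I$ on $\mu^+$ satisfies $\p(\mu^+)/I\cong\calB(\col(\mu,\mu^+))$.
\end{theorem}

The Main Theorem follows by passing to the $V_\theta$ of this extension.

\begin{proof}
Take $X$ and $S$ from Lemma~\ref{lem:reflection}, and pass to the prepared model $W=V[K]$. The members of $X$ are measurable in $V$. So by Fact~\ref{fact:tight} and Lemma~\ref{lem:prepare}, $f_\kappa$ is $\lambda$-steerable in $W$ whenever $\kappa<\lambda$ are in $X$. Since $\bbE_\theta$ is $\theta$-c.c., $S$ remains stationary. Its members remain inaccessible, so $\theta$ is Mahlo in $W$.

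For $i\leq\theta$, let $\sigma_i=\sup(\{\omega\}\cup\{\kappa_k:k<i\})$, and for $i<\theta$ let $\kappa_i$ be the least member of $X$ above $\sigma_i$. In $W$, define an iteration $\la\bbP_i:i\leq\theta\ra$, with generic filters denoted $G_i$, as follows. At a limit $i$, take the direct limit if $i=\sigma_i$ is inaccessible, and the inverse limit otherwise. In $W[G_i]$, let $\mu_i$ be the least regular cardinal ${\geq}\sigma_i$, and force with
\[\bbB\big(\mu_i,f_{\kappa_i}^{G_i}\big),\]
presented as the $\mu_i$-directed closed poset of Lemma~\ref{lem:closed}, with the least large $\chi$. By induction $\bbP_i\in W_{\kappa_i}$. So $f_{\kappa_i}^{G_i}$ is $\kappa_{i+1}$-steerable in $W[G_i]$ by Lemma~\ref{lem:small}, and Lemma~\ref{lem:collapse} shows that the definition makes sense. We use canonical names, so that the iteration is definable over $W_\theta$ from $\la f_\kappa:\kappa\in X\ra$.

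By Lemma~\ref{lem:collapse}, $\bbP_{i+1}$ is $\kappa_i$-c.c.\ and forces $\mu_i^+=\kappa_i=\mu_{i+1}$. The later iterands are $\kappa_i$-closed, and the later direct limits have cofinality above $\kappa_i$. So the tail after $\bbP_{i+1}$ is $\kappa_i$-closed. Since $\theta$ is Mahlo, $\bbP_\theta$ is $\theta$-c.c. Let $G\subseteq\bbP_\theta$ be generic. It follows that in $W[G]$, $\theta$ is inaccessible and $S$ is stationary.

Let $\mu<\theta$ be an infinite regular cardinal of $W[G]$, and let $i$ be least with $\mu<\kappa_i$. Then $\mu\geq\sigma_i$ and $\mu$ is regular in $W[G_i]$, so $\mu_i\leq\mu<\kappa_i$. Hence $\mu=\mu_i$ and $\mu^+=\kappa_i$. By Lemma~\ref{lem:collapse}, the algebra used at stage $i+1$ is the $\kappa_{i+1}$-c.c.\ union of a $\kappa_i$-tower of length $\kappa_{i+1}$. So Theorem~\ref{thm:step}, applied in $W[G_i]$, gives the desired ideal on $\kappa_i$ in $W[G_{i+2}]$. The rest of the iteration adds no $\kappa_i$-sequences. It therefore changes neither $\p(\kappa_i)$ nor $\calB(\col(\mu,\kappa_i))$, and the ideal remains normal.

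Finally, we show that each $\delta\in S$ is measurable in $W[G]$. By Fact~\ref{fact:tight} and Lemma~\ref{lem:prepare}, there is a $(\delta,\theta)$-embedding $j:W\to M$ with $j(X\cap\delta)=X$ and $j(K_\delta)=K$. Thus $\delta$ is Mahlo in $W$, $\sigma_\delta=\delta$, and $j(\bbP_\delta)=\bbP_\theta$. In particular $\bbP_\delta$ is $\delta$-c.c., so $\mu_\delta=\delta$. Lift to $j:W[G_\delta]\to M[G]$, and note that $M[G]$ is closed under ${<}\theta$-sequences in $W[G]$.

Let $\bbQ$ be the iterand at stage $\delta$, and let $H$ be its generic filter. Then $|\bbQ|<\theta$, and $j(\bbQ)$ is $\theta$-directed closed in $W[G]$. So there is $q\in j(\bbQ)$ below all of $j[H]$ which decides $\delta\in j(\dot Y)$ for each of the fewer than $\theta$ nice $\bbQ$-names $\dot Y$ for subsets of $\delta$. The set
\[U=\{\dot Y^H:q\Vdash\delta\in j(\dot Y)\}\]
belongs to $W[G]$. It is the ultrafilter derived from any lift of $j$ to $W[G_{\delta+1}]$ obtained by forcing below $q$. All subsets of $\delta$ in $W[G]$, and all $\delta$-sequences of them, belong to $W[G_{\delta+1}]$. So $U$ is a normal measure on $\delta$ in $W[G]$.
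\end{proof}

\section{An open question}\label{sec:questions}

The preparation served only to provide steerable functions. Laver functions for supercompact cardinals exist without any forcing \cite{Laver}, and we do not know whether the same is true here.

\begin{question}
If $\theta$ is huge, must there be $\kappa<\lambda\leq\theta$ and a $\lambda$-steerable function on $\kappa$?
\end{question}

\end{document}
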